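\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Rogue waves on stable and unstable multi-periodic backgrounds]{Rogue waves on stable and unstable multi-periodic backgrounds for the reverse-space-time derivative nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The known rogue waves on periodic and double-periodic backgrounds of the reverse-space-time DNLS equation come from a complex branch point of a modulationally unstable plane wave. We show that there is a second hierarchy, which needs no instability. It arises when the imaginary eigenvalues that create the background are repeated in the Darboux transformation. First, for any number of eigenvalues and any multiplicities, the solutions are proved to be smooth, with a sharp amplitude bound. Second, the multi-periodic backgrounds built on a stable plane wave are proved to have no exponentially growing perturbations. Third, apart from at most four exceptional eigenvalues, the solution is shown to return to a multi-periodic background in every direction, up to a slow drift of phase, if and only if all the multiplicities are odd. The drift is given by generalized Hermite polynomials. As a result, linearly stable periodic and double-periodic backgrounds carry rogue waves of arbitrarily large height.
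\end{abstract}
\maketitle

\section{Introduction}

Rogue waves are large peaks confined to a bounded part of space-time, and integrable equations supply exact models for them. One such equation is the derivative nonlinear Schr\"odinger (DNLS) equation
\begin{equation}\label{dnls}
iq_t-q_{xx}+i(q^2q^*)_x=0,
\end{equation}
where $^*$ is complex conjugation. It governs Alfv\'en waves and short optical pulses, and it was integrated by Kaup and Newell \cite{KN}. Another reduction of the same system, found by Ablowitz and Musslimani \cite{AM}, is the reverse-space-time DNLS equation
\begin{equation}\label{ndnls}
iq_t-q_{xx}+i\big(q^2q(-x,-t)\big)_x=0 .
\end{equation}

The Darboux transformation (DT) of the Kaup--Newell system goes back to Imai \cite{Imai}. Xu, He and Wang \cite{XHW} used it to find the first-order rogue wave. Guo, Ling and Liu \cite{GLL} extended it to repeated eigenvalues and obtained higher-order rogue waves and rational solutions. The idea of producing rogue waves by degenerating multiphase solutions appears in the work of Xu, He and Mihalache \cite{XHM}. Liu, Zhang and He \cite{LZH} put rogue waves on a periodic background by adding one imaginary eigenvalue. Zhou and Chen \cite{ZC} added two, obtained rogue waves of Eq.~\eqref{ndnls} on a double-periodic background, and studied the first two orders graphically. Solitons on backgrounds with more periods were built from the zero seed in \cite{ZCTL}. For elliptic backgrounds, rogue waves were constructed by Chen and Pelinovsky \cite{CP}, and localized solutions with their asymptotics by Ling and Tang \cite{LT}.

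In \cite{LZH,ZC,CP} the rogue wave is attached to a complex branch point of the spectrum, and hence to modulational instability. On stable periodic waves the solutions of \cite{CP} turn into travelling algebraic solitons. This agrees with the widely used criterion that rogue waves exist exactly when the background is unstable to long waves \cite{Baronio}. Repeated imaginary eigenvalues are also usually associated with algebraic solitons, as in the recent study \cite{ZHFP} of the massive Thirring model.

In this work we start from a plane wave of amplitude $c$. We use the complex branch points $N\ge0$ times, and we use $m$ imaginary eigenvalues $\lambda_j=ip_j$ with arbitrary multiplicities $n_j$. The rogue waves of \cite{ZC} are the case $m\le2$, $n_j=1$, $N\geq 1$. The transformation is a case of the one in \cite{GLL}; our contribution is to determine what it produces. We prove that the solution approaches a multi-periodic background at infinity exactly when every $n_j$ is odd, with at most four exceptional values of $p_j$ left aside. When all $p_j<0$ its height is
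\[
(2N+1)c+2\sum_j n_j|p_j|,\qquad\text{while the background never exceeds}\qquad c+2\sum_j|p_j| .
\]
So each period of the background has its own hierarchy of rogue waves, and these hierarchies can be combined freely. Since $N=0$ is allowed, the background may be linearly stable. The new rogue waves leave no trace in the amplitude or the local wave form, but they do leave a slowly varying displacement of the crests, which we compute. To our knowledge the parity law, the far-field formula and the rogue waves on stable periodic backgrounds of these equations are new.

The paper is organized as follows. Section 2 sets up the DT and proves regularity and the amplitude formula. Section 3 describes the backgrounds and their stability. Section 4 contains the main results, Theorems \ref{odd} and \ref{even}, and explicit examples. Section 5 concludes.

\section{DT of the reverse-space-time DNLS equation}

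\subsection{Lax pair and plane wave seed}
Equations \eqref{dnls} and \eqref{ndnls} coincide for functions with
\begin{equation}\label{sym}
q(-x,-t)=q^*(x,t).
\end{equation}
All our rogue waves have this symmetry, so they solve both. We write the spectral parameter as $\lambda=ip$, so that imaginary eigenvalues correspond to real $p$. The Lax pair is $\Psi_x=U\Psi$, $\Psi_t=V\Psi$, with
\begin{equation}\label{lax}
U=-ip^2\sigma+ipQ,\qquad
V=i(2p^4+|q|^2p^2)\sigma-2ip^3Q+p(\sigma Q_x-i|q|^2Q),
\end{equation}
\[
\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
Q=\begin{pmatrix}0&q\\-q^*&0\end{pmatrix}.
\]
The \emph{normalized eigenfunction} is the solution with $\Psi(0,0,p)=(1,1)^T$. It is entire in $p$ and never vanishes. By uniqueness,
\begin{equation}\label{esym}
\Psi(x,t,p)=\sigma_1\Psi(x,t,p^*)^*,\qquad\text{and under \eqref{sym}}\qquad \Psi(x,t,p)=\sigma_1\Psi(-x,-t,p).
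\end{equation}

The seed is $q_0=ce^{i\theta_0}$, where $\theta_0=ax+(a^2-ac^2)t$, $c>0$ and $a\in\mathbb R$. Put
\[
d_\pm=p^2\pm cp+\frac a2,\qquad \kappa^2=d_+d_-,\qquad \nu=\frac{d_-}{\kappa},\qquad \mu=a-c^2-2p^2,\qquad \vartheta=\kappa(x+\mu t),
\]
\[
G=e^{i\theta_0\sigma/2},\qquad
U_0=\begin{pmatrix}-i(p^2+\frac a2)&icp\\-icp&i(p^2+\frac a2)\end{pmatrix},\qquad
v_\pm=\frac12\begin{pmatrix}1\mp\nu\\1\pm\nu\end{pmatrix}.
\]
Then $U_0v_\pm=\pm i\kappa v_\pm$, and the normalized eigenfunction of $q_0$ is
\begin{equation}\label{seed}
\Psi_0=Ge^{(x+\mu t)U_0}(1,1)^T=G\big(v_+e^{i\vartheta}+v_-e^{-i\vartheta}\big).
\end{equation}

\subsection{$n$-fold DT with arbitrary multiplicities}
We use the known one-fold and two-fold transformations \cite{Imai,XHW,GLL}; see also \cite[Section 3]{CP}.

\begin{lemma}\label{dt}
Let $q$ be a smooth solution of Eq.~\eqref{dnls} on $\mathbb R^2$, and let $(\phi,\varphi)^T$ be a nonzero solution of its Lax pair at $p=s$.
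\begin{enumerate}
\item[(i)] If $s\ne0$ is real and $\varphi=\phi^*$, put $e(p)=p-s$ and
\[
\alpha=\frac{\varphi}{\phi},\qquad\beta=-s,\qquad E=\begin{pmatrix}\alpha p&\beta\\ \beta&\alpha^*p\end{pmatrix}.
\]
\item[(ii)] If $\re s\,\im s\ne0$, put $e(p)=(p-s)(p-s^*)$, $\Delta=s|\phi|^2-s^*|\varphi|^2$ and
\[
\alpha=-\frac{\Delta^*}{\Delta},\qquad \beta=\frac{(s^{*2}-s^2)\phi\varphi^*}{\Delta},\qquad
E=\begin{pmatrix}\alpha p^2+|s|^2&\beta p\\ \beta^*p&\alpha^*p^2+|s|^2\end{pmatrix}.
\]
\end{enumerate}
In both cases
\begin{equation}\label{rule}
\tilde q=\alpha(\alpha q+2\beta)
\end{equation}
solves Eq.~\eqref{dnls}, and $E$ maps solutions of the Lax pair of $q$ to solutions of the Lax pair of $\tilde q$.
\end{lemma}

No denominator vanishes, because $|\phi|=|\varphi|$ in (i) and $|\Delta|\ge|\im s|(|\phi|^2+|\varphi|^2)$ in (ii). In both cases $|\alpha|=1$ and $E(s)(\phi,\varphi)^T=0$. In (ii) we have $|\beta|\le2|\re s|$.

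For a product $T$ of such matrices, of degree $n$, let $\alpha$ be the coefficient of $p^n$ in $T_{11}$ and $\beta$ the coefficient of $p^{n-1}$ in $T_{12}$. These compose by $\alpha=\alpha'\alpha''$ and $\beta=\alpha'\beta''+\beta'\alpha''^*$. Hence \eqref{rule} holds for products too.

We need one more fact about case (i). Write $f=\phi$, and let $(y,y^*)^T$ be an independent solution at $s$. The first component of $E(s)(y,y^*)^T$ is $s(f^*y-fy^*)/f$, and the Wronskian $f^*y-fy^*$ is a nonzero imaginary constant. Therefore
\begin{equation}\label{recip}
(\tilde f,\tilde f^*)^T,\quad \tilde f=i/f,\quad\text{solves the Lax pair of $\tilde q$ at $p=s$.}
\end{equation}
By \eqref{rule}, the map $(q,f)\mapsto(\tilde q,\tilde f)$ is an involution.

Now fix nonzero real numbers $p_1,\dots,p_m$ with distinct squares and with $\kappa(p_j)^2>0$. Fix multiplicities $n_j\ge1$ and an integer $N\ge0$, with $N=0$ unless $c^2<2a$. When $c^2<2a$, the zeros of $d_+$ are the complex branch points $p_0=-\frac c2+\frac i2\sqrt{2a-c^2}$ and $p_0^*$. Put
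\[
\Pi(p)=d_+(p)^N\prod_{j=1}^m(p-p_j)^{n_j},\qquad n=\deg\Pi .
\]
Starting from $q_0$, apply (ii) $N$ times with $s=p_0$ and apply (i) $n_j$ times with $s=p_j$. At each step use the normalized eigenfunction of the current potential. Let $q[n]$ be the result, $\Psi[n]$ its normalized eigenfunction, and $T$ the product of the matrices $E$.

\begin{theorem}\label{reg}
The function $q[n]$ is a smooth solution of Eqs.~\eqref{dnls} and \eqref{ndnls} on $\mathbb R^2$, and all its derivatives are bounded. It does not depend on the order of the steps, and
\begin{equation}\label{height}
q[n](0,0)=(2N+1)c-2\sum_jn_jp_j,\qquad |q[n]|\le(2N+1)c+2\sum_jn_j|p_j| .
\end{equation}
The coefficients of the polynomial $T(p)$ are bounded on $\mathbb R^2$, and
\begin{equation}\label{T}
\begin{gathered}
T\Psi_0=\Pi\,\Psi[n],\qquad \det T=(-1)^n\Pi(p)\Pi(-p),\qquad T(0)=\Pi(0)\sigma_1^n,\\
T(-p)=(-1)^n\sigma T(p)\sigma,\qquad T(p)=\sigma_1T(p^*)^*\sigma_1 .
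\end{gathered}
\end{equation}
\end{theorem}

\begin{proof}
Consider one step. The last four identities in \eqref{T} hold for $E$ and $e$ in place of $T$ and $\Pi$. At the origin $\alpha=1$, and $\beta=-s$ in case (i), $\beta=-2\re s$ in case (ii). So there $E(1,1)^T=e(p)(1,1)^T$. Hence $E\Psi$ equals $e(p)$ times the normalized eigenfunction of $\tilde q$. We also have $\tilde q(0,0)=q(0,0)+2\beta(0,0)$ and $|\tilde q|\le|q|+2|\beta|$. Induction gives \eqref{height}, \eqref{T} and the bound on the coefficients.

If $q$ satisfies \eqref{sym}, then by \eqref{esym} the reflection $(x,t)\mapsto(-x,-t)$ exchanges $\phi$ and $\varphi$. It therefore conjugates $\alpha$ and $\beta$, and $\tilde q$ satisfies \eqref{sym}. If $q$ has bounded derivatives, the Lax pair shows that the unit vector $\Psi(s)/|\Psi(s)|$ has bounded derivatives. Since $\alpha$ and $\beta$ are smooth functions of this vector, $\tilde q$ has bounded derivatives.

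Finally, let $T'$ come from another order of the steps. Let $\Phi$ be the solution of the seed Lax pair with $\Phi(0,0,p)=(0,1)^T$. The matrices $T(\Psi_0/\Pi,\Phi)$ and $T'(\Psi_0/\Pi,\Phi)$ are entire in $p$. Their determinant $(-1)^n\Pi(-p)$ does not vanish at the zeros of $\Pi$. So $T'T^{-1}$ is regular at those zeros, and by parity also at their negatives. It is bounded at infinity and equals $I$ at $p=0$. Thus $T'=T$.
\end{proof}

For $m\le2$ and $n_j=1$, the requirement that $\Pi$ divide $T\Psi_0$ is the linear system solved by determinants in \cite[Theorem 2]{ZC}. Formulas like \eqref{height} are known for the zero seed \cite{ZCTL} and for hyperelliptic solutions \cite{Wright}.

\section{Periodic, double-periodic and multi-periodic backgrounds}

For angles $\gamma=(\gamma_0,\dots,\gamma_m)$ put
\begin{equation}\label{g}
g_j(\gamma)=e^{i\gamma_0\sigma/2}\big(v_+(p_j)e^{i\gamma_j/2}+v_-(p_j)e^{-i\gamma_j/2}\big),\qquad j=1,\dots,m.
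\end{equation}
Since $\nu(p_j)$ is real and nonzero, $g_j$ is a nonzero vector with conjugate components. Define $E_1,\dots,E_m$ in turn by the formulas of Lemma \ref{dt}(i), using for $E_j$ the value $s=p_j$ and the vector $E_{j-1}(p_j)\cdots E_1(p_j)g_j$. This vector is nonzero because $\det E_l(p_j)=p_j^2-p_l^2$. The product $T_b(p;\gamma)=E_m\cdots E_1$ satisfies
\begin{equation}\label{Tb}
T_b(p_j;\gamma)g_j(\gamma)=0,\qquad \det T_b=\prod_j(p^2-p_j^2).
\end{equation}
Let $\mathcal B(\gamma)$ be the number that \eqref{rule} assigns to $T_b$ and $q=ce^{i\gamma_0}$. Both $T_b$ and $\mathcal B$ are smooth and $2\pi$-periodic in each angle.

Write $\vartheta_j=\vartheta(x,t,p_j)$. By Lemma \ref{dt}, for any constants $\gamma^0_0,\dots,\gamma^0_m$ the function
\begin{equation}\label{bg}
\mathcal B(\theta_0+\gamma^0_0,\ 2\vartheta_1+\gamma^0_1,\ \dots,\ 2\vartheta_m+\gamma^0_m)
\end{equation}
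solves Eq.~\eqref{dnls}. Because $\mathcal B(-\gamma)=\mathcal B(\gamma)^*$, it also solves Eq.~\eqref{ndnls} when each constant is $0$ or $\pi$. We call these solutions \emph{$m$-periodic waves}, and we call their family $\mathcal F$ the \emph{background}. The cases $m=1$ and $m=2$ are the periodic and double-periodic backgrounds of \cite{ZC}. For $m=1$ the modulus is a travelling wave that oscillates between $\big|c-2|p_1|\big|$ and $c+2|p_1|$. In general
\begin{equation}\label{M}
M:=\max|\mathcal B|=c+2\sum_j|p_j| .
\end{equation}
Indeed, the $j$-th step adds at most $2|p_j|$ to the modulus. To attain the bound take $\gamma_0=0$, with $\gamma_j=0$ for $p_j<0$ and $\gamma_j=\pi$ for $p_j>0$. Then the $j$-th step has $\alpha=-\operatorname{sign}p_j$.

The linearization of Eq.~\eqref{dnls} at $q$ is
\begin{equation}\label{lin}
iu_t-u_{xx}+i(2|q|^2u+q^2u^*)_x=0 .
\end{equation}
Call a smooth function $u$ on $\mathbb R^2$ \emph{tempered} if there is an integer $J\ge0$ such that $u$ and each of its derivatives are $O((1+|x|)^J)$ on bounded time intervals. This class contains Bloch modes of every wavelength as well as localized perturbations. We call $q$ \emph{linearly stable} if every tempered solution of \eqref{lin}, and each of its derivatives, is bounded by a polynomial in $|x|+|t|$. Exponential growth is then impossible.

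\begin{theorem}\label{stab}
If $c^2\ge2a$, every $m$-periodic wave \eqref{bg} is linearly stable.
\end{theorem}

\begin{proof}
Let $m=0$. The vector $v$ formed by the real and imaginary parts of $u/q$ solves a system with constant coefficients. Its Fourier transform satisfies $\hat v_t=\Lambda(\omega)\hat v$, where
\[
\Lambda=\begin{pmatrix}i(2a-3c^2)\omega&-\omega^2\\ \omega^2-2ac^2&i(2a-c^2)\omega\end{pmatrix}.
\]
The eigenvalues $2i(a-c^2)\omega\pm i\omega\sqrt{\omega^2+c^2(c^2-2a)}$ are purely imaginary. Schur triangularization gives $\|e^{t\Lambda}\|\le1+|t|\,\|\Lambda\|$. By Duhamel's formula, all $\omega$-derivatives of $e^{t\Lambda}$ are polynomially bounded in $(\omega,t)$. Write $v(x,0)=(1+x^2)^{J+1}v_0(x)$, so that $v_0$ lies in every Sobolev space. Leibniz' rule applied to $e^{t\Lambda}(1-\partial_\omega^2)^{J+1}\hat v_0$ gives $v=\sum_{l\le2J+2}x^lv^{(l)}(x,t)$, where every Sobolev norm of $v^{(l)}$ grows at most polynomially in $t$. Sobolev embedding finishes this case.

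For the induction step, write an $m$-periodic wave as $\tilde q=w^2q-2sw$. Here $q$ is $(m-1)$-periodic, $s=p_m$ and $w=f^*/f$. The functions $f$ and $\tilde f=i/f$ are smooth periodic functions of the phases, so they are bounded with all their derivatives.

If $u$ solves \eqref{lin} at $q$, the linearized Lax equations are compatible and determine a variation $\delta f$. The Wronskian $\Omega=\im(f^*\delta f)$ satisfies $\Omega_x=s\re(uf^{*2})$. Likewise $\Omega_t$ is a real-linear expression in $u$ and $u_x$ whose coefficients have bounded derivatives. Lemma \ref{dt}(i) and \eqref{recip} are algebraic identities in $q$, $f$, their conjugates and their derivatives, so they may be linearized. Since $\delta w=-2i\Omega/f^2$, the corresponding solution of \eqref{lin} at $\tilde q$ is
\begin{equation}\label{linDT}
\tilde u=w^2u-4i(wq-s)\,\Omega/f^2 .
\end{equation}
The map $(q,f)\mapsto(\tilde q,\tilde f)$ is an involution. So the same formulas, with the two sides exchanged, give the inverse correspondence.

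Now let $\tilde u$ be a tempered solution at $\tilde q$. Integration shows that $\tilde\Omega$ is tempered, and hence so is $u$. By induction $u$ and its derivatives are polynomially bounded. Integration gives the same for $\Omega$, and \eqref{linDT} gives it for $\tilde u$.
\end{proof}

For a wave with the symmetry \eqref{sym}, the theorem also covers the linearization of Eq.~\eqref{ndnls}. Any solution of that linearization can be written as $u_1+iu_2$, where $u_1$ and $u_2$ are solutions with the symmetry \eqref{sym}, and these solve \eqref{lin}.

\section{Higher-order rogue waves on the multi-periodic background}

Write $z=(x,t)$ and $r=|z|$. We use the following notion of localization.

\begin{definition}\label{def}
A solution $q$ is \emph{asymptotic to} $\mathcal F$ if, for every $R_0>0$,
\[
\inf_{b\in\mathcal F}\ \sup_{|z-z_0|\le R_0}|q(z)-b(z)|\longrightarrow0\qquad\text{as }|z_0|\to\infty .
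\]
It is a \emph{rogue wave on} $\mathcal F$ if in addition $\sup|q|>M$.
\end{definition}

For a rogue wave, $|q|$ exceeds any given level above $M$ only in a bounded region of space-time. The phase constants of the approximating wave $b$ may depend on $z_0$.

\subsection{Generalized Hermite polynomials and a Pad\'e problem}
Define polynomials in $(\xi,\tau)$ by
\begin{equation}\label{HP}
h(\eta)=e^{i\xi\eta+i\tau\eta^2}=\sum_{l\ge0}h_l\eta^l,\qquad
H_k=\det(h_{k+1+l-j})_{l,j=0}^{k-1},\qquad P_k=\det(h_{k+l-j})_{l,j=0}^{k-1},
\end{equation}
with $H_0=1$. Give $\xi$ weight $1$ and $\tau$ weight $2$. Then $H_k$ and $P_k$ are homogeneous of weights $k(k+1)$ and $k^2$. For example, $H_1=-\frac12\xi^2+i\tau$ and $P_1=i\xi$. Up to scaling they are generalized Hermite polynomials \cite{NY} in the variable $\xi/\sqrt{4i\tau}$.

\begin{lemma}\label{herm}
Let $(\xi,\tau)$ be real and nonzero.
\begin{enumerate}
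\item[(a)] $H_k(\xi,\tau)\ne0$.
\item[(b)] $\det(h_{k+l-j})_{l,j=0}^{k}=H_k^*$.
\item[(c)] If $\tau\ne0$, then $P_k(\cdot,\tau)$ has exactly $k$ real zeros, and they are simple.
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove the following claim.

\smallskip
\noindent$(\ast)$ \emph{Let $A$ and $B$ be polynomials of degree at most $k$, one of them of degree less than $k$. If $Ah+B=O(\eta^{2k+1})$, then $A=B=0$.}
\smallskip

Let a bar denote conjugation of the coefficients, so that $\bar h=1/h$. Then $A\bar A-B\bar B=O(\eta^{2k+1})$. This polynomial has degree at most $2k$, so it vanishes. Unless $A=B=0$, both polynomials are therefore nonzero and have the same degree, which is less than $k$. With $C=Ah+B$ and $h'/h=i(\xi+2\tau\eta)$ we get
\[
AB'-A'B-i(\xi+2\tau\eta)AB=AC'-A'C-i(\xi+2\tau\eta)AC=O(\eta^{2k}).
\]
The left side has degree at most $2k-1$, so it vanishes. Then $B/A$ is a nonzero constant multiple of $h$. This is impossible because $h$ is not rational, and $(\ast)$ follows.

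(a) If $H_k=0$, there is a nonzero $A$ of degree less than $k$ such that the coefficients of $\eta^{k+1},\dots,\eta^{2k}$ in $Ah$ vanish. This contradicts $(\ast)$.

(b) By the two Jacobi--Trudi formulas \cite[Chapter I, (3.4), (3.5)]{Mac}, the determinant equals $\det(e_{k+1+l-j})_{l,j=0}^{k-1}$, where $\sum e_l\eta^l=1/h(-\eta)$. Here $e_l=(-1)^lh_l^*$, and the total sign is $(-1)^{k(k+1)}=1$.

(c) Consider the Pick kernel
\[
K(\eta,\zeta)=\frac{h(\eta)/h(\zeta)-1}{i(\eta-\zeta)}=\sum_{j,l\ge0}K_{jl}\eta^j\zeta^l,\qquad \mathbf K=(K_{jl})_{j,l=0}^{k-1}.
\]
The matrix $\mathbf K$ is Hermitian, and $\partial_\xi K_{jl}=h_jh_l^*$. We have $h(\zeta)K=-i\sum h_{j+l+1}\eta^j\zeta^l$. So $\mathbf K$, multiplied on the right by a unit triangular matrix, equals $-i(h_{j+l+1})$. In particular $\det\mathbf K$ is a nonzero constant times $P_k$.

Let $y\ne0$ be a row vector with $y\mathbf K=0$. Then $\sum_jy_jh_{j+l+1}=0$ for $0\le l<k$. Suppose that also $\sum_jy_jh_j=0$, and put $A=\sum_jy_j\eta^{k-1-j}$. The coefficients of $\eta^{k-1},\dots,\eta^{2k-1}$ in $Ah$ then vanish, which contradicts $(\ast)$ with $k-1$ in place of $k$. So $\sum_jy_jh_j\ne0$ for every such $y$. At a real zero of $P_k$ the kernel is therefore one-dimensional, and the vanishing eigenvalue has $\xi$-derivative $|\sum_jy_jh_j|^2/|y|^2>0$. Each zero is thus simple and raises the number of positive eigenvalues by one.

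For $\tau=0$ we have $K=\int_0^\xi e^{is(\eta-\zeta)}ds$, so $\mathbf K$ is definite with the sign of $\xi$. By homogeneity the same holds for fixed $\tau$ and large $|\xi|$. Hence there are exactly $k$ real zeros.
\end{proof}

The next lemma describes a vanishing condition of odd order when the phase is large.

\begin{lemma}\label{pade}
Fix $k\ge0$ and a compact set $\mathcal K\subset\mathbb C^2$ on which $H_k\ne0$. Let $\rho\to\infty$ with $(\xi/\rho,\tau/\rho^2)\in\mathcal K$. Let
\[
\hat h=\exp\Big(i\xi\varepsilon+i\tau\varepsilon^2+\sum_{l\ge3}\omega_l\varepsilon^l\Big),\qquad A=\sum_{l\ge0}A_l\varepsilon^l,\qquad B=\sum_{l\ge0}B_l\varepsilon^l,
\]
where $\omega_l=O(\rho^2)$ and $A_l,B_l=O(1)$ for each $l$. Suppose that $A\hat h+B=\Xi\,\varepsilon^{2k+1}+O(\varepsilon^{2k+2})$ as a power series in $\varepsilon$. Then
\begin{equation}\label{p1}
A_l,\ B_l=O(\rho^{-1})\qquad(l<k).
\end{equation}
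If $(\xi,\tau)$ is real, then also
\begin{equation}\label{p2}
B_k+(-1)^k\frac{H_k^*}{H_k}A_k=O(\rho^{-1}),\qquad \Xi=\frac{P_{k+1}}{H_k}A_k+O(\rho^k),
\end{equation}
with the polynomials evaluated at $(\xi,\tau)$.
\end{lemma}

\begin{proof}
Substitute $\varepsilon=\eta/\rho$ and multiply by $\rho^k$. The coefficients of $A$ and $B$ become $\tilde A_l=\rho^{k-l}A_l$ and $\tilde B_l=\rho^{k-l}B_l$. They are $O(1)$ for $l=k$ and $O(\rho^{-1})$ for $l>k$. The coefficients of $\hat h$ become $h_l+O(\rho^{-1})$. In this proof $h_l$, $H_k$ and $P_{k+1}$ are evaluated at $(\xi/\rho,\tau/\rho^2)$.

The equations of orders $k+1,\dots,2k$ form a linear system for $\tilde A_0,\dots,\tilde A_{k-1}$. Its determinant is $H_k+O(\rho^{-1})$ and its right side is bounded, so these unknowns are bounded. The equations of order less than $k$ then bound $\tilde B_0,\dots,\tilde B_{k-1}$. This proves \eqref{p1}. The remaining equations now read
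\[
\sum_{j=0}^kh_{l-j}\tilde A_j=O(\rho^{-1})+
\begin{cases}-B_k,&l=k,\\ 0,&k<l\le2k,\\ \rho^{-k-1}\Xi,&l=2k+1.\end{cases}
\]
Apply the last row of the adjugate matrix, first to the equations with $k\le l\le2k$ and then to those with $k+1\le l\le2k+1$. With Lemma \ref{herm}(b) this gives
\[
H_k^*A_k=-(-1)^kH_kB_k+O(\rho^{-1}),\qquad P_{k+1}A_k=H_k\rho^{-k-1}\Xi+O(\rho^{-1}).
\]
Homogeneity turns these relations into \eqref{p2}.
\end{proof}

\subsection{Odd multiplicities}
For each $j$ define two real linear functions of $(x,t)$:
\[
\xi_j=2\,\partial_p\vartheta\big|_{p=p_j},\qquad \tau_j=\partial_p^2\vartheta\big|_{p=p_j}.
\]
With $y=p^2+\frac12(a-c^2)$ we have $\kappa^2=y^2+\frac14c^2(2a-c^2)$ and $\mu=2(a-c^2)-2y$. Differentiation then gives
\[
\frac{\partial(\xi_j,\tau_j)}{\partial(x,t)}=-\frac{8p_j^3}{\kappa(p_j)^2}\Big[2(2p_j^2+a-c^2)^2-c^2(2a-c^2)\Big].
\]
From now on we assume
\begin{equation}\label{nd}
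2(2p_j^2+a-c^2)^2\ne c^2(2a-c^2)\qquad\text{whenever }n_j>1 .
\end{equation}
This is automatic when $c^2\ge2a$. Otherwise it excludes at most four values of $p_j$.

\begin{theorem}\label{odd}
Let $n_j=2k_j+1$ for all $j$. For $(x,t)\ne0$ define real phases $\chi_j$ modulo $2\pi$ by
\begin{equation}\label{chi}
e^{i\chi_j}=(-1)^{k_j}\frac{H_{k_j}(\xi_j,\tau_j)^*}{H_{k_j}(\xi_j,\tau_j)} .
\end{equation}
Then, as $r\to\infty$ and uniformly in the direction, $|\nabla\chi_j|=O(r^{-1/2})$ and
\begin{equation}\label{far}
q[n]=\mathcal B\big(\theta_0+N\pi,\ 2\vartheta_1+\chi_1+N\pi,\ \dots,\ 2\vartheta_m+\chi_m+N\pi\big)+O(r^{-1/2}).
\end{equation}
In particular $q[n]$ is asymptotic to $\mathcal F$. If all $n_j=1$, then $\chi_j=0$ and the error is $O(r^{-1})$.
\end{theorem}

\begin{proof}
For $k_j\ge1$ put $\rho_j=(\xi_j^4+\tau_j^2)^{1/4}$. By \eqref{nd}, $r=O(\rho_j^2)$ as $r\to\infty$. By Lemma \ref{herm}(a), $e^{i\chi_j}$ is smooth away from the origin, and it is homogeneous of weight zero. Hence $|\nabla\chi_j|=O(\rho_j^{-1})=O(r^{-1/2})$.

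Let $\delta=r^{-1}$ if all $k_j=0$, and $\delta=r^{-1/2}$ otherwise. We compare $T$ with a model matrix at each fixed point $(x,t)$. All bounds below are uniform in that point.

\emph{Step 1: the model.} Let $\gamma=(\theta_0,2\vartheta_1+\chi_1,\dots,2\vartheta_m+\chi_m)$, and let $\gamma'$ be $\gamma$ with $N\pi$ added to each entry. Put
\[
S=(i\sigma)^NGU_0^NG^{-1},\qquad D=\prod_j(p_j^2-p^2)^{k_j},\qquad T_\infty=D\,T_b(p;\gamma')\,S .
\]
Since $U_0^2=-\kappa^2I$, we have $S=\kappa^NI$ for even $N$, and
\[
S=\kappa^{N-1}\begin{pmatrix}p^2+\frac a2&-pq_0\\-pq_0^*&p^2+\frac a2\end{pmatrix}\qquad\text{for odd }N.
\]
So $T_\infty$ is a polynomial with bounded coefficients. It has the same degree, parity, determinant and value at $p=0$ as $T$. The rule \eqref{rule} for $S$ sends $q_0$ to $(-1)^Nq_0$, and the rule for $T_\infty$ therefore sends $q_0$ to $\mathcal B(\gamma')$. From $U_0v_\pm=\pm i\kappa v_\pm$ we get $S(p_j)g_j(\gamma)=\kappa(p_j)^Ng_j(\gamma')$. By \eqref{Tb}, $g_j(\gamma)$ spans the kernel of $T_bS$ at $p_j$.

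Let $L(p)$ be the first row of $T$, and put $R=LT_\infty^{-1}$. The poles of this rational row vector lie among the zeros of $\Pi(p)\Pi(-p)$. We show that all its principal parts are $O(\delta)$.

\emph{Step 2: the point $p_j$.} Put $k=k_j$, $\varepsilon=p-p_j$ and $L=\sum L_l\varepsilon^l$. We claim that
\begin{equation}\label{Lj}
L_l=O(\delta)\quad(l<k),\qquad L_kg_j(\gamma)=O(\delta).
\end{equation}
For $k=0$ this follows from $L(p_j)\Psi_0(p_j)=0$. For $k\ge1$ put
\begin{equation}\label{AB}
A=LGv_+e^{i\vartheta_j},\qquad B=LGv_-e^{-i\vartheta_j},\qquad \hat h=e^{2i(\vartheta-\vartheta_j)} .
\end{equation}
By \eqref{seed} and \eqref{T}, $A\hat h+B=e^{i(\vartheta-\vartheta_j)}L\Psi_0$ vanishes to order $2k+1$ at $\varepsilon=0$. The Taylor coefficients of $A$ and $B$ are bounded, and $\omega_l=O(r)=O(\rho_j^2)$. By Lemma \ref{herm}(a), Lemma \ref{pade} applies with $\rho=\rho_j$ and with $\mathcal K$ the real curve $\xi^4+\tau^2=1$. The vectors $v_\pm$ are independent near $p_j$, so \eqref{p1} gives the first part of \eqref{Lj}. Then \eqref{p2} and \eqref{chi} give
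\[
L_kg_j(\gamma)=A_ke^{i\chi_j/2}+B_ke^{-i\chi_j/2}+O(\delta)=O(\delta).
\]

The matrix $(T_bS)^{-1}$ has a simple pole at $p_j$ and bounded Laurent coefficients. The columns of its residue are bounded multiples of $g_j(\gamma)$. Since $D$ has a zero of order $k$, \eqref{Lj} shows that the principal part of $R$ at $p_j$ is $O(\delta)$.

\emph{Step 3: the branch points.} Let $N\ge1$ and $s\in\{p_0,p_0^*\}$. Near $s$ the variable $p$ is an even analytic function of $\kappa$. The vector
\[
y(\kappa)=\kappa v_+=\tfrac12(\kappa-d_-,\ \kappa+d_-)^T
\]
is analytic, and $\kappa v_-=-y(-\kappa)$. With $F(\kappa)=LGy(\kappa)$ we obtain
\[
F(\kappa)e^{2i\vartheta}-F(-\kappa)=\kappa e^{i\vartheta}L\Psi_0=O(\kappa^{2N+1}).
\]
Here $2\vartheta=\xi\kappa+O(r\kappa^3)$ with $\xi=2(x+\mu(s)t)$. Since $\mu(s)$ is not real, $|\xi|$ is comparable to $r$. By Lemma \ref{herm}(a), $H_N(\xi,0)$ is a nonzero constant times $\xi^{N(N+1)}$. So Lemma \ref{pade} applies with $k=N$, $\tau=0$ and $\rho=|\xi|$. It gives $F=\kappa^N\tilde F+F_0$, where $\tilde F$ is analytic and $F_0$ is a polynomial of degree less than $N$ with coefficients $O(r^{-1})$.

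The matrix $\mathcal Y=(y(\kappa),y(-\kappa))$ has determinant $\kappa d_-$, and
\[
LGU_0^{-N}=\big((i\kappa)^{-N}F(\kappa),\ (-i\kappa)^{-N}F(-\kappa)\big)\,\mathcal Y^{-1}.
\]
The contribution of $\tilde F$ is $i^{-N}(\tilde F(\kappa),\tilde F(-\kappa))\mathcal Y^{-1}$. It is even in $\kappa$ and has at most a simple pole, so it is analytic in $p$. The contribution of $F_0$ is $O(r^{-1})$ on a fixed small circle around $s$. The row $R$ equals $LGU_0^{-N}$ times a matrix that is analytic and bounded near $s$. By Cauchy's formula, the principal part of $R$ at $s$ is $O(r^{-1})$.

\emph{Step 4: conclusion.} The identity $R(-p)=R(p)\sigma$ carries these bounds to the remaining poles. The row $R$ has no pole at infinity, and $R(0)=(1,0)$. Hence $R=(1,0)+O(\delta)$ on a fixed circle enclosing all the poles. So the coefficients of $L$ differ by $O(\delta)$ from those of the first row of $T_\infty$, and \eqref{rule} gives \eqref{far}. Freezing the phases $\chi_j$ at $z_0$ gives the wave $b\in\mathcal F$ required in Definition \ref{def}.
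\end{proof}

\begin{corollary}\label{cor}
Let all $n_j$ be odd, let all $p_j<0$, and suppose that $N\ge1$ or some $n_j\ge3$. Then $q[n]$ is a rogue wave of Eqs.~\eqref{dnls} and \eqref{ndnls} on $\mathcal F$. Its maximum is attained at the origin, and
\begin{equation}\label{amp}
\frac{\max|q[n]|}{M}=\frac{(2N+1)c+2\sum_jn_j|p_j|}{c+2\sum_j|p_j|}.
\end{equation}
In particular, for $c^2\ge2a$ and $m\ge1$, the linearly stable background $\mathcal F$ carries rogue waves of arbitrarily large height.
\end{corollary}

\begin{proof}
Combine \eqref{height}, \eqref{M} and Theorems \ref{stab} and \ref{odd}. The family $\mathcal F$ does not depend on the multiplicities.
\end{proof}

\subsection{Even multiplicities}
The parity assumption in Theorem \ref{odd} is necessary.

\begin{theorem}\label{even}
If some $n_j$ is even, then $q[n]$ is not asymptotic to any family $\mathcal F'$ of waves \eqref{bg} built on the seed $q_0$, whatever the number of its phases and the values of its eigenvalues.
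\end{theorem}

\begin{proof}
Let $n_j=2k+2$. By Theorem \ref{reg} we may take the last step at $p_j$. Let $T^-$ be the Darboux matrix before that step, and let $(f,f^*)^T$ be the eigenfunction used in it. Define $A$, $B$ and $\hat h$ by \eqref{AB}, with $L$ the first row of $T^-$. By \eqref{T}, the hypothesis of Lemma \ref{pade} holds with $\Xi=C_0f$ for a constant $C_0\ne0$. Therefore
\begin{equation}\label{f}
C_0f=A_k\frac{P_{k+1}}{H_k}(\xi_j,\tau_j)+O(\rho^k),\qquad \rho=(\xi_j^4+\tau_j^2)^{1/4}.
\end{equation}

For large $\rho$, $|A_k|$ is bounded below. Otherwise \eqref{p1} and \eqref{p2} would give $L_0,\dots,L_k\to0$ along a sequence. The same would hold for the second row of $T^-$, by conjugation symmetry. The coefficient of $\varepsilon^{2k+1}$ in $\det T^-$ would then tend to zero, but it is a nonzero constant.

By Lemma \ref{herm}(c), $P_{k+1}(\cdot,1)$ has a simple real zero $\xi_*$. For $\tau>0$ let $z_\tau(\ell)$ be the point where $\xi_j=\xi_*\sqrt\tau+\ell$ and $\tau_j=\tau$. By \eqref{f} and homogeneity there are constants $C_1,C_2>0$, independent of $\ell$, such that
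\[
\limsup_{\tau\to\infty}\tau^{-k/2}|f(z_\tau(0))|\le C_1,\qquad
\liminf_{\tau\to\infty}\tau^{-k/2}|f(z_\tau(\ell))|\ge C_2|\ell|-C_1 .
\]
By \eqref{recip}, $i/f$ gives an eigenfunction of $q[n]$ at $p_j$. Translate $z_\tau(0)$ to the origin and scale this eigenfunction to have norm one there. All derivatives of $q[n]$ are bounded. So along a sequence $\tau\to\infty$ the translates converge, locally with all derivatives, to a solution $q_\infty$. The eigenfunctions converge to a nonzero solution $\Psi_\infty$ of its Lax pair at $p_j$. The two inequalities show that $\Psi_\infty=O(|\ell|^{-1})$ along a straight line.

If $q[n]$ were asymptotic to $\mathcal F'$, compactness of the torus of phases would give $q_\infty\in\mathcal F'$. Let $T_b'$ be the Darboux matrix of this wave and $\gamma_0^0$ its carrier phase constant. Then
\[
Z=T_b'(p_j)\,e^{i\gamma_0^0\sigma/2}G\,\big(v_+e^{i\vartheta_j},\ v_-e^{-i\vartheta_j}\big)
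\]
is a matrix solution of the Lax pair of $q_\infty$ at $p_j$. The matrix $T_b'(p_j)$ is a continuous periodic function of the phases. It is never zero, because $\det T'_b$ has only simple zeros. So $\|Z\|$ lies between two positive constants.

The Wronskian of $\Psi_\infty$ with either column of $Z$ is constant and tends to zero along the line, so it vanishes. Both columns are therefore constant multiples of $\Psi_\infty$. Then $Z\to0$ along the line, which is a contradiction.
\end{proof}

The argument applies to every real zero of $P_{k+1}$ and to both signs of $\tau_j$. Thus a decaying eigenfunction, which is the spectral mark of an algebraic soliton, persists along $n_j/2$ parabolic arms for each sign. This agrees with the $\sqrt t$ separation of algebraic solitons described in \cite{ZHFP}.

\subsection{Explicit rogue waves on the periodic and double-periodic background}
A triple eigenvalue can be written in closed form. Let $q$ be a solution obtained as in Theorem \ref{reg}. For real $p$ let $f(x,t,p)$ be the first component of its normalized eigenfunction, and put $\theta=\arg f$. At $p=s$ define
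\[
X=2p\,\partial_p\theta,\qquad Y=2(p\,\partial_p)^2\theta .
\]
One step at $s$ turns $f$ into
\[
f_1(p)=|f(p)|e^{-i\theta(s)}\Big[\cos\big(\theta(p)-\theta(s)\big)+i\,\frac{p+s}{p-s}\sin\big(\theta(p)-\theta(s)\big)\Big].
\]
At $p=s$ this gives $f_1=f^*(1+iX)$ and $2s\,\partial_p\arg f_1=Y/(1+X^2)$. The same formula for the second step gives $f_2=f_1^*\big(1+iY/(1+X^2)\big)$. Applying \eqref{rule} with $f$, $f_1$ and $f_2$, we find that three steps at $s$ produce
\begin{equation}\label{explicit}
\hat q=W^2q-2sW\left[1-\frac{4(1+iX)}{1+X^2+iY}\right],\qquad
W=-\frac{f^*}{f}\,\frac{1+X^2-iY}{1+X^2+iY}.
\end{equation}

For the periodic background take $q=q_0$, $f=e^{i\theta_0/2}(\cos\vartheta-i\nu\sin\vartheta)$ and $s=p_1$. For instance, let $a=0$, $c=1$ and $p_1=-2$. The background is linearly stable, and its modulus oscillates between $3$ and $5$. The solution \eqref{explicit} is a rogue wave of height $13$. The multiplicities $n_1=5,7,\dots$ give the heights $21,29,\dots$ on the same background.

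For a stable double-periodic background add $p_2=-3$, so that $M=11$. Each pair of odd numbers $(n_1,n_2)\ne(1,1)$ gives a rogue wave of height $1+4n_1+6n_2$. The pair $(3,3)$ has height $31$ and is obtained by using \eqref{explicit} twice.

For $n_j=3$ the phase \eqref{chi} is
\[
e^{i\chi_j}=-\frac{\xi_j^2+2i\tau_j}{\xi_j^2-2i\tau_j}.
\]
It equals $1$ on the line $\xi_j=0$ and approaches $-1$ where $\xi_j^2\gg|\tau_j|$. So the crests are displaced inside a wake of width of order $|\tau_j|^{1/2}$, by half a period on its axis. The solution does not converge uniformly to one fixed periodic wave. Corollary \ref{cor} therefore does not contradict the instability criterion of \cite{Baronio,CP} if localization is understood in that stricter sense. It shows that instability is not needed for an arbitrarily high peak to rise from a periodic wave and subside.

Theorem \ref{odd} also gives the far field of the solutions of \cite{ZC} at every order. They converge at the rate $O(r^{-1})$ to a single wave whose phases are all shifted by $N\pi$. For $N=m=n_1=1$ this wave equals $-(c+2p_1)$ at the origin, where the rogue wave equals $3c-2p_1$. So the peak stands on a crest when $p_1>0$ and in a trough when $p_1<0$, as was observed graphically in \cite{ZC}.

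\section{Conclusion}

We have studied the DT of a plane wave with any number of imaginary eigenvalues of any multiplicities, combined with a branch-point degeneration of any order. The solutions are smooth and bounded, and they solve both the local and the reverse-space-time DNLS equation. Under condition \eqref{nd}, they are asymptotic to a multi-periodic background if and only if all the imaginary eigenvalues have odd multiplicity. The reason is that $H_k$ has no real zero away from the origin, whereas $P_k$ vanishes on parabolas.

The one-index hierarchy of rogue waves on periodic and double-periodic backgrounds is thus part of a hierarchy with $m+1$ indices $(N,k_1,\dots,k_m)$. Its amplification is given by \eqref{amp} and its far field by \eqref{far}. The part with $N=0$ persists when $c^2\ge2a$, where there is no complex branch point and the background is linearly stable.

Two questions remain open. At the eigenvalues excluded by \eqref{nd} the cubic term of the phase enters at leading order, and different polynomials are needed. Also, Theorem \ref{stab} concerns only the linearized equation, and we have not examined the stability of the rogue waves themselves.

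\end{document}
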